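# EFFECTIVE DIMENSIONS FOR BAYESIAN ORDER IDENTIFICATION WITH APPLICATION TO NEURAL NETWORKS

Claude

*Autonomous unpublished manuscript*

The posterior weight of an overfitted order is governed by its effective dimension, which is twice its learning coefficient. We compute this quantity for superpositions of analytic units, including networks with one hidden layer of units $\tanh\langle\gamma,x\rangle$. For each input dimension $d\ge2$, an exact formula holds for all but finitely many pairs $(M,h)$, where $M$ is the number of outputs and $h$ the number of superfluous units. For one output and $d\geq3$, each of the first $2^{d-1}$ superfluous units adds exactly 1 to the effective dimension, whereas a large number $h$ of them adds only about a constant times $h^{d/(d+1)}$.

**1. Introduction.** A Bayesian procedure rejects too large an order because the corresponding prior puts little mass near the true distribution. In a regular model this mass is determined by the number of parameters. In mixtures and neural networks, superfluous components can vanish, merge or cancel one another, and a smaller index takes over.

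Chambaz and Rousseau [5] call this index the effective dimension and express their overestimation bounds through it. It is twice the learning coefficient of Watanabe [16, 17], and it is the input required by the singular BIC of Drton and Plummer [9]. All three theories leave its computation as a separate problem. We solve that problem for the three-layer networks of [1, 2, 3], apart from finitely many cases in each input dimension.

1.1. *Description of the problem.* The data are $n$ i.i.d. pairs $(X_i,Y_i)$ with $Y_i=\varphi^\star(X_i)+\zeta_i\in\mathbb R^M$, where $\zeta_i$ is standard Gaussian and independent of $X_i$. The model of order $k$ consists of the regression functions

$$\varphi_\theta=\sum_{j=1}^k a_jg_{\gamma_j},\qquad \theta=(a_j,\gamma_j)_{j\le k}\in\Theta_k=(A\times\Gamma)^k.$$

Here $A\subset\mathbb R^M$ and $\Gamma\subset\mathbb R^d$ are closed balls centered at 0, with $d\ge2$. The map $\gamma\mapsto g_\gamma$ is real analytic from a neighborhood of $\Gamma$ into the space of bounded measurable real functions on the range of $X_1$. A pair $(a_j,\gamma_j)$ is called a unit, and $D(k)=k(M+d)$ is the number of parameters. We assume that $\varphi^\star=\varphi_{\theta^\star}$ for some $\theta^\star\in\Theta_{k^\star}$.

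The prior gives mass $\pi(k)>0$ to the order $k$. Given $k$, it is a law $\pi_k$ whose density on $\Theta_k$ is bounded away from 0 and $\infty$. The Kullback–Leibler divergence is $H(\theta)=\frac12\mathrm E|\varphi_\theta(X_1)-\varphi^\star(X_1)|^2$. For $k\ge k^\star$, the *effective dimension* $D_1(k)$ is defined by

$$\pi_k\{\theta:H(\theta)\le\delta\}=\delta^{D_1(k)/2+o(1)},\qquad\delta\to0. \tag{1}$$

This exponent exists by resolution of singularities ([17], Chapter 7). It is the supremum of the values allowed in assumption **O1** of [5]. We want to determine it as a function of $d$, $M$, $k^\star$ and $h=k-k^\star$.

1.2. *Results in perspective.* For mixtures, [5] proves that $D_1(k^\star+1)\ge D(k^\star)+1$. In strongly identifiable mixtures, positivity of the weights stops cancellations at the second order, which Rousseau and Mengersen [14] exploit for any number of superfluous components. With signed weights, cancellations of every order occur. The local geometry is then that of the polynomials

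$$m_\alpha=\sum_{j}a_j\gamma_j^\alpha,\qquad\alpha\in\mathbb N^d, \tag{2}$$

whose zero sets are known as Vandermonde matrix-type singularities.

Watanabe [16] bounded the learning coefficient of a network from above. Aoyagi and Watanabe [3] computed it for one input. Aoyagi [1, 2] obtained finer upper bounds in general, and exact values for one input or a few units. Recent exact computations concern polynomial networks [11] and models with two parameters [15]. To our knowledge, for $d\ge2$ no exact formula was available beyond a few superfluous units.

Our main result, Theorem 2, gives $D_1(k)$ exactly as soon as $M$ or $h$ exceeds a constant depending only on $d$. Theorem 3 gives it exactly in the opposite regime, where $h$ is at most exponential in $d/M$. In the remaining cases we determine it only within a factor 3 (Theorem 1). For wide networks with biases we determine it up to an additive $o(1)$ (Theorem 4). We do not compute the power of $\log\delta$ hidden in (1).

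The new part is the lower bound. The upper bounds of Theorem 1 and the reduction to (2) are in substance those of [1, 2, 16]. Instead of resolving the singularities of (2), we use a Gaussian identity to turn the number of units into the order of a moment of one random variable.

Three ideas from other fields then control that moment:

- a determinant inequality of the kind studied by Gressman [12];
- a nonconcentration argument with ellipsoids, as in Christ [6];
- a subdivision of the set of monomials, as in Draisma's approach to interpolation [8].

Related integrals arise in Tarry's problem; see [4] for dimension two.

1.3. *Organization of the paper.* The results are stated in Section 2. Section 3 contains the analysis of (2). It is applied to effective dimensions in Section 4, and the consequences for the posterior are proved in Section 5. Two auxiliary arguments are placed in the Appendix.

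## 2. Effective dimensions.

We write $\vee$ and $\wedge$ for maximum and minimum, and $|\alpha|=\sum_l\alpha_l$. Throughout, $\theta^\star=(a_i^\star,\gamma_i^\star)_{i\le k^\star}$ is interior to $\Theta_{k^\star}$ and all $a_i^\star$ are nonzero. Derivatives are taken in $\gamma$, and linear independence is meant in $L^2$ of the law of $X_1$. We use one of two assumptions.

**K1.** The functions $\partial^\alpha g_\gamma$ ($\alpha\in\mathbb N^d$, $\gamma\in\Gamma$) are linearly independent. Moreover, $k^\star\ge1$ and the $\gamma_i^\star$ are distinct.

**K2.** We have $g_{-\gamma}=-g_\gamma$. The functions $\partial^\alpha g_0$ ($|\alpha|$ odd) and $\partial^\alpha g_\gamma$ ($\alpha\in\mathbb N^d$, $\gamma\neq0$ taken up to sign) form a linearly independent family. Moreover, $k^\star\ge0$ and the $\gamma_i^\star$ are nonzero and distinct up to sign.

Suppose that $X_1$ has a compactly supported density on $\mathbb R^d$. Then $g_\gamma(x)=e^{-|x-\gamma|^2}$ has the independence property in **K1**, and $g_\gamma(x)=\tanh\langle\gamma,x\rangle$ has the one in **K2**; see Appendix B.

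Set $Q=1$ under **K1** and $Q=2$ under **K2**. The degrees $1,1+Q,1+2Q,\dots$ are called admissible, and $\mathcal A^Q$ is the set of $\alpha\in\mathbb N^d$ with $|\alpha|$ admissible. For real $x$, define

$$\Phi_Q(x)=\inf_{0<w\le1}\Big\{dxw+M\sum_{\alpha\in\mathcal A^Q}(1-w|\alpha|)_+\Big\},\qquad \Psi_Q(x)=\frac1d\sum_{l=1}^d\Phi_Q(x+d+1-2l).$$

Both functions are increasing and concave, and $\Phi_2\le\Phi_1$. They are also explicit. For an admissible degree $p$, let

$$s_p=\#\{\alpha\in\mathcal A^Q:|\alpha|\le p\},\qquad K_p=\sum_{\alpha\in\mathcal A^Q,\,|\alpha|\le p}\alpha_1 .$$

Then $\Phi_Q(x)=dx$ for $x\le M=MK_1$, and

$$\Phi_Q(x)=Ms_p+\frac{d(x-MK_p)}{p+Q}\qquad\text{for }MK_p\le x\le MK_{p+Q}. \tag{3}$$

Since $s_p\sim p^d/(Q\,d!)$ and $K_p\sim p^{d+1}/(Q(d+1)!)$, we have

$$\Psi_Q(x)\sim\Phi_Q(x)\sim(d+1)\Big(\frac{M}{Q(d+1)!}\Big)^{1/(d+1)}x^{d/(d+1)},\qquad x\to\infty. \tag{4}$$

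2.1. *General bounds.* The first result holds for all sizes.

THEOREM 1. *Assume* **K1** *or* **K2**. *Let $h=k-k^\star\ge1$ and $U(h)=Mh\wedge\Phi_Q(h)$. Then*

$$\big(D(k^\star)+\tfrac12\big)\vee\tfrac12U(h)\le D_1(k)\le D(k^\star)+U(h).$$

The two sides differ by a factor of at most 3.

2.2. *Exact values.* Here is the main result.

THEOREM 2. *For every $d\ge2$ there is a constant $C_d$, depending only on $d$, such that the following holds whenever $h=k-k^\star\ge1$ and $M\vee h\ge C_d$:*

$$D_1(k)-D(k^\star)=\begin{cases}\Psi_1(h+1)-d&\text{under }\mathbf{K1},\\ \Psi_2(h)&\text{under }\mathbf{K2}\text{ with }k^\star=0,\\ \Psi_2(h)\wedge[\Psi_1(h+1)-d]&\text{under }\mathbf{K2}\text{ with }k^\star\ge1.\end{cases} \tag{5}$$

For example, take a tanh network with two inputs and one output. Here $K_{2i-1}=i(i+1)(4i-1)/6$. For large $h$ with $K_{2i-1}<h<K_{2i+1}$,

$$D_1(k)=3k^\star+i(i+1)+\frac{2(h-K_{2i-1})}{2i+1}.$$

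At $h=K_{2i-1}$, the value is $3k^\star+i(i+1)-2/(4i^2-1)$.

The proof exhibits configurations that attain (5). All superfluous units gather around the origin or around a single true unit, and their weights cancel the moments (2) up to some degree. The cluster is round unless $h$ is close to one of the numbers $MK_p$. In that case it flattens along a subspace of free orientation, which accounts for the difference between $\Psi_Q$ and $\Phi_Q$.

When the input dimension is large, gathering is too costly, and the exponent is attained by letting the superfluous weights vanish.

THEOREM 3. *Assume* **K1** *or* **K2**, *and let $q$ be the integer part of $d/M$. If $q\ge3$ and $0\le h\le2^{q-1}$, then $D_1(k)=D(k^\star)+Mh$.*

In particular, some exceptions to (5) are unavoidable. For $d=3$, $M=h=1$ and $k^\star=0$, we have $D_1(k)=1$ while $\Psi_2(1)=5/3$.

2.3. *Networks with biases.* Consider now the units $a\tanh(b+\langle\gamma,x\rangle)$, with $(b,\gamma)$ in a centered closed ball of $\mathbb R^{d+1}$. Then $D(k)=k(M+d+1)$.

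THEOREM 4. *Let $X_1$ have a compactly supported density on $\mathbb R^d$. Suppose that the $\gamma_i^\star$ are nonzero and that the $(b_i^\star,\gamma_i^\star)$ are distinct up to sign. For fixed $d,M$ and all large $h$,*

$$M+\Psi_1(h-1)\le D_1(k)-D(k^\star)\le M+\Psi_1(h).$$

*The two bounds differ by $O(h^{-1/(d+1)})$.*

2.4. *Order identification.* Let $R_n(\theta)$ be the likelihood ratio of $\theta$ to $\theta^\star$, and let $\mathbb B_n(k)=\pi(k)\int R_n\,d\pi_k$. The posterior mode $\widehat k_n^{\rm G}$ maximizes $\mathbb B_n(k)$.

COROLLARY 1. *In each of the above models, for every fixed $k>k^\star$,*

$$\log\mathbb B_n(k)=-\tfrac12D_1(k)\log n+o_P(\log n),\qquad P^\star\{\widehat k_n^{\rm G}=k\}\le n^{-[D_1(k)-D(k^\star)]/2+o(1)}.$$

Statements of this form are known, with sharper remainders [5, 17]; Theorems 2–4 supply their exponents. For $h$ superfluous units, BIC subtracts a penalty of order $h\log n$. When $h$ is large, the marginal likelihood subtracts one of order $h^{d/(d+1)}\log n$, with a constant given by (4).

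## 3. Threshold proofs.

All variables in this section are complex, and $\mathcal U$ is the unit ball of $\mathbb C^d$. The letters $c,C$ denote positive constants that may change from line to line. Set $\mathcal E^1=\mathbb N^d$ and $\mathcal E^2=\mathcal A^2$. We fix $Q$, write $\mathcal E_p=\{\alpha\in\mathcal E^Q:|\alpha|\le p\}$, and put $\|m\|_L^2=\sum_{\alpha\in\mathcal E_L}|m_\alpha|^2$.

We use two standard facts about a finite family $P$ of polynomials.

**F1.** Suppose that $P$ has real coefficients. If $|P|^{-2\lambda}$ is integrable on a complex neighborhood of a real point, then $|P|^{-\lambda}$ is integrable on a real neighborhood of that point.

Indeed, take a log resolution of the ideal $(P)$ defined over $\mathbb R$ [13]. Complex integrability amounts to one strict inequality for each divisor above the point, and real integrability requires only some of the same inequalities.

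**F2.** Suppose that $P=P(t,u)$. If $|P(0,\cdot)|^{-2\lambda}$ is integrable near $u^0$, then so is $|P(t,\cdot)|^{-2\lambda}$ for every small $t$.

This is lower semicontinuity of the log canonical threshold ([7], Theorem 0.2), combined with the strictness of the inequalities just mentioned.

3.1. *A dual problem.* Let $f(\gamma)=\sum_{\alpha\in\mathcal E_L}\xi_\alpha\gamma^\alpha$, where the $\xi_\alpha$ are independent standard Gaussian vectors in $\mathbb C^M$. For $\varepsilon>0$, set

$$\chi=e^{-|f|^2/\varepsilon}\mathbb 1_{\mathcal U},\qquad W=\int\chi .$$

Fix $\gamma_1,\dots,\gamma_N\in\mathcal U$ and let $V=(\gamma_j^\alpha)_{j\le N,\alpha\in\mathcal E_L}$. If $a_1,\dots,a_N$ are independent standard Gaussian vectors, then

$$\mathrm E\,e^{-\|m\|_L^2/\varepsilon}=\det(\mathrm{Id}+VV^*/\varepsilon)^{-M}=\mathrm E\prod_{j=1}^N\chi(\gamma_j). \tag{6}$$

The integral of (6) over $\mathcal U^N$ is $\mathrm EW^N$.

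For real $x\ge0$, let $\Lambda_Q(x)$ be the supremum of the $\lambda$ such that, for every large $L$, $\mathrm EW^x=O(\varepsilon^\lambda)$ as $\varepsilon\to0$. The function $\Lambda_Q$ is nondecreasing and vanishes at 0. By Hölder's inequality it is concave.

If $\lambda<\Lambda_Q(N)$ and $L$ is large, (6) shows that $\|m\|_L^{-2\lambda}$ is integrable near every point at which all $\gamma_j$ vanish. By **F1** and Markov's inequality, near every real point of this kind,

$$\mathrm{vol}\{(a,\gamma)\text{ real}:\|m\|_L\le\varepsilon\}=O(\varepsilon^\lambda)\qquad\text{for all }\lambda<\Lambda_Q(N). \tag{7}$$

The core of the paper is the following bound.

PROPOSITION 1. *If $N\geq1$ is an integer and $M\vee N$ exceeds a constant depending only on $d$, then*

$$\Lambda_1(N)\ge M+\Psi_1(N-1),\qquad\Lambda_2(N)\ge\Psi_2(N).$$

3.2. *A determinant inequality.* For a finite set $S\subset\mathbb N^d$, put $\kappa(S)=\max_l\sum_{\alpha\in S}\alpha_l$. For points $y_1,\dots,y_N$, let $G_S(y)=\det(V_S^*V_S)$, where $V_S=(y_j^\alpha)_{j\le N,\alpha\in S}$. This is the sum of the squared moduli of the minors of order $|S|$, so adding points can only increase it.

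LEMMA 1. *Let $s=|S|$, let $q\ge1$ be an integer and let $\eta>0$. For all measurable $\chi:\mathbb C^d\to[0,1]$ supported in a fixed ball,*

$$\Big(\int\chi\Big)^{s+q\kappa(S)+\eta}\le C\int G_S(y_1,\dots,y_s)^q\prod_{j=1}^s\chi(y_j)\,dy. \tag{8}$$

*Moreover, $G_S(y_1,\dots,y_N)^{-q}$ is locally integrable whenever $N>s+q\kappa(S)$.*

PROOF. We may assume that $W=\int\chi>0$. Let $Z$ have density $\chi/W$, and let $\mathsf h_l$ be the conditional differential entropy of $Z_l$ given $Z_1,\dots,Z_{l-1}$. Then $\mathsf h_l\le C$ and $\sum_l\mathsf h_l\ge\log W$.

Fix $\tau\in(0,1)$. The integral of $|z-r|^{-2\tau}$ over a fixed disc is bounded uniformly in $r\in\mathbb C$. By Gibbs' inequality, any random variable $Z'$ in that disc with entropy $\mathsf h$ satisfies

$$\tau\,\mathrm E\log|Z'-r|^2\ge\mathsf h-C.$$

Order the monomials lexicographically, comparing the last exponents first. Let $P$ be a polynomial with leading term $z^\alpha$. Factor it as

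$$P(z)=P_0(z_1,\dots,z_{d-1})\prod_{i\le\alpha_d}(z_d-r_i),$$

where the roots $r_i$ depend on $z_1,\dots,z_{d-1}$. Apply the entropy bound conditionally to each linear factor, and repeat the argument with $P_0$. This gives

$$\tau\,\mathrm E\log|P(Z)|^2\ge\sum_l\alpha_l(\mathsf h_l-C).$$

Now let $y_1,\dots,y_s$ be independent copies of $Z$. List the columns of $V_S$ in increasing order, and let $\Delta_j$ be its leading principal minor of order $j$, with $\Delta_0=1$. Given $y_1,\dots,y_{j-1}$, the ratio $\Delta_j/\Delta_{j-1}$ is a polynomial in $y_j$ whose leading term is the $j$th monomial. We may take $C\ge\mathsf h_l$ for all $l$, so summing over $j$ yields

$$\tau\,\mathrm E\log G_S\ge\sum_l\sum_{\alpha\in S}\alpha_l(\mathsf h_l-C)\ge\kappa(S)(\log W-dC).$$

By Jensen's inequality, $\mathrm EG_S^q\ge cW^{q\kappa(S)/\tau}$. Taking $\tau$ close to 1 proves (8).

For the second claim, let $F$ range over the $\mathbb C^q$-valued polynomials with exponents in $S$, with Lebesgue measure on their coefficients. Then

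$$G_S(y)^{-q}=c\int e^{-\sum_j|F(y_j)|^2}dF.$$

For a ball $B$, it follows that $\int_{B^N}G_S^{-q}=c\int(\int_Be^{-|F|^2})^NdF$. Apply (8) to $e^{-|F|^2}\mathbb 1_B$ and integrate first in $F$. The result is at most $C\int_{B^s}G_S^qG_S^{-q}<\infty$. □

Take $S\subset\mathcal E^Q$ and $q=M$ in (8). By (6) and the Cauchy–Binet formula, $\mathrm E\prod_{j\le s}\chi(y_j)\le\varepsilon^{Ms}G_S(y)^{-M}$. Concavity allows us to let $\eta\to0$, and we obtain

$$\Lambda_Q\big(|S|+M\kappa(S)\big)\ge M|S|.$$

The choice $S=\{0\}$ gives $\Lambda_1(1)\ge M$.

Next take $S=\{\alpha\in\mathcal A^Q:|\alpha|\le p\}$ and interpolate by means of (3). For $Q'\le Q$ and $y\ge0$, this gives $\Lambda_{Q'}(y+\Phi_Q(y)/M)\ge\Phi_Q(y)$. If $x=y+\Phi_Q(y)/M$, then either $y\ge x/2$ or $\Phi_Q(y)\ge Mx/2$. Therefore

$$\Lambda_{Q'}(x)\ge\tfrac12[Mx\wedge\Phi_Q(x)],\qquad x\ge0,\quad Q'\le Q. \tag{9}$$

3.3. *Frames.* The term $s$ in the exponent of (8) prevents these bounds from being exact. We shall show that, in suitable coordinates, $\chi$ has a fixed proportion of its mass near each of several points in general position. Near such points $\kappa$ can be reduced by a fixed proportion, and this gain absorbs $s$.

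Let $e_1,\dots,e_d$ be the canonical basis and $e_0=0$. Put $I=\{0,\dots,d\}$ if $Q=1$ and $I=\{1,\dots,d\}$ if $Q=2$. In this subsection, maps and hyperplanes are affine if $Q=1$ and linear if $Q=2$. For $z=(z_i)_{i\in I}$, let $T_z$ be the map that sends each $e_i$ to $z_i$.

LEMMA 2. *Let $B_i$ be a ball centered at $e_i$ and $n_i\ge0$ an integer, for $i\in I$. Set $N=|I|+\sum_in_i$ and let $\eta>0$. For all measurable $\chi:\mathbb C^d\to[0,1]$ supported in $\mathcal U$,*

$$\Big(\int\chi\Big)^{N+\eta}\le C\int_{\mathcal U^I}\prod_{i\in I}\Big(\int_{T_z(B_i)}\chi\Big)^{n_i}dz.$$

PROOF. Let $\mu$ be the measure with density $\chi$, and assume that its mass $W$ is positive. Fix a small $\tau>0$. An ellipsoid is the image of $\mathcal U$ under an invertible map, and $|R|$ denotes its volume.

The ratio $\mu(R)/|R|^\tau$ is at most $W^{1-\tau}$. Choose an ellipsoid $R=T(\mathcal U)$ for which it is at least half its supremum. Comparing with $\mathcal U$ and using $\mu(R)\le|R|$, we get

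$$\mu(R)^{1-\tau}\ge cW. \tag{10}$$

Let $\mu'$ be the probability measure on $\mathcal U$ obtained by pulling back $\mu(\cdot\cap R)/\mu(R)$ through $T$. By the choice of $R$, every ellipsoid $R'$ satisfies $\mu'(R')\le C|R'|^\tau$. Hence the $t$-neighborhood of any hyperplane has $\mu'$-mass at most $Ct^{2\tau}$.

Draw the $z_i$ independently from $\mu'$. Considering them one at a time, we see that $|\det T_z|\ge c$ with probability at least $3/4$. On this event, $T_z(B_i)$ contains a ball of fixed radius $c'$ centered at $z_i$.

Cover $\mathcal U$ by a bounded number of sets of diameter less than $c'$. This shows that the ball of radius $c'$ about $z_i$ has $\mu'$-mass below $t$ with probability at most $Ct$. Thus, with probability at least $1/2$, we have $\mu'(T_z(B_i))\ge c$ for all $i$.

Finally, $T_{Tz}=TT_z$, and Lebesgue measure dominates $\mu$. The integral in the statement is therefore at least $c\mu(R)^N$. Inequality (10), with $\tau$ small enough, completes the proof. □

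We now write $G_p$ for $G_{\mathcal E_p}$.

LEMMA 3. *Let $p$ be admissible and let $q\ge1$ be an integer. There are integers $n_i$, $i\in I$, with*

$$\sum_{i\in I}n_i\le\frac d{d+1}\,qK_p+s_p+d+2,$$

*such that $G_p^{-q}$ is integrable near the configuration consisting of $n_i$ copies of each $e_i$.*

PROOF. *Step* 1. We choose local coordinates.

If $Q=1$, put $y_0=1-\sum_{l\ge1}y_l$. Use as a basis of the polynomials of degree at most $p$ the monomials $y^\beta$ with $\beta\in\mathbb N^I$ and $|\beta|=p$. This multiplies $G_p$ by a constant. If $Q=2$, keep the basis $y^\beta$, $\beta\in\mathcal E_p$. In both cases the columns are indexed by a set $\mathcal B\subset\mathbb N^I$ defined by a condition on $|\beta|$, and $\sum_{\beta\in\mathcal B}\beta_d=K_p$.

Near $e_i$, use the coordinates $u_l=y_l/y_i$ for $l\in I\setminus\{i\}$, completed by $v=y_i^{-2}$ if $Q=2$. Divide the row of a point near $e_i$ by the nonvanishing factor $y_i^p$. Its entry in column $\beta$ becomes

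$$v^{j(\beta)}\prod_{l\ne i}u_l^{\beta_l},\qquad j(\beta)=(p-|\beta|)/2, \tag{11}$$

where the factor involving $v$ is absent if $Q=1$.

Let $\mathcal B_i$ be the set of $\beta\in\mathcal B$ whose first maximal coordinate has index $i$. Let $S_i\subset\mathbb N^d$ be the set of exponents of (11) for $\beta\in\mathcal B_i$. These exponents are distinct. Set $n_i=|S_i|+q\kappa(S_i)+1$.

*Step* 2. We prove integrability.

For the points near $e_i$, replace each $u_l$ by $t^{\sigma_i}u_l$, where $\sigma_i=dp+1+i$. This multiplies (11) by $t^{\sigma_i(|\beta|-\beta_i)}$. For fixed $\beta$, this exponent has a unique minimum in $i$, attained when $\beta\in\mathcal B_i$. Divide column $\beta$ by the minimal power of $t$.

The resulting matrix is polynomial in $t$ and in the coordinates. At $t=0$ it is block diagonal, with Gram determinant $\prod_iG_{S_i}$. By Lemma 1, the power $-q$ of this product is locally integrable.

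Apply **F2** to the maximal minors, at the point where all $u_l=0$ and all $v=1$. Integrability holds there for some $t\ne0$. Undoing the scaling proves it for $G_p^{-q}$.

*Step* 3. It remains to show that $\sum_i\kappa(S_i)\le dK_p/(d+1)$.

First let $Q=2$ and $l\ne i$. For $r\ge1$, the map $\beta\mapsto\beta+r(e_i+e_l)$ injects $\{\beta\in\mathcal B_i:j(\beta)\ge r\}$ into $\{\beta\in\mathcal B_i:\beta_l\ge r\}$. Summing over $r$ gives $\sum_{\mathcal B_i}j(\beta)\le\sum_{\mathcal B_i}\beta_l$. So, for both values of $Q$,

$$\kappa(S_i)=\max_{l\ne i}\sum_{\beta\in\mathcal B_i}\beta_l.$$

Two indices on the same side of $i$ give the same sum, by symmetry. If $l<i<l'$, exchanging $\beta_l$ and $\beta_{l'}$ preserves the part of $\mathcal B_i$ where $\beta_{l'}<\beta_i$. On the remaining part, $\beta_{l'}=\beta_i>\beta_l$. For $i<d$ the maximum is therefore attained at $l=d$. Bounding $\kappa(S_d)$ by $\sum_{\mathcal B_d}\max_{l<d}\beta_l$, we get

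$$\sum_i\kappa(S_i)\le K_p-\sum_{\beta\in\mathcal B}\Big(\beta_d-\max_{l<d}\beta_l\Big)_+ .$$

For $r\ge1$, take the $\beta\in\mathcal B$ with $\beta_d\ge r$ and subtract $r$ from their last coordinate. The resulting set is invariant under permutations of $I$. At least a proportion $1/|I|$ of its elements thus have a maximal last coordinate. Consequently,

$$\sum_{\beta\in\mathcal B}\Big(\beta_d-\max_{l<d}\beta_l\Big)_+=\sum_{r\ge1}\#\Big\{\beta:\beta_d-r\ge\max_{l<d}\beta_l\Big\}\ge\frac1{|I|}\sum_{r\ge1}\#\{\beta:\beta_d\ge r\}\ge\frac{K_p}{d+1}.$$

Since $\sum_i|S_i|\le s_p+1$ and $|I|\le d+1$, the lemma follows. □

PROOF OF PROPOSITION 1. Set $x=N-1$ if $Q=1$ and $x=N$ if $Q=2$. For $l\le d$, let

$$\nu_l=x+d+1-2l=N-|I|+2(d-l)+1.$$

We say that $N$ is in the window of an admissible degree $p$ if $\nu_d\le MK_p\le\nu_1$. In Steps 1–3, $N$ is in such a window and $Mp\ge C_0$, where $C_0\ge2d$ depends only on $d$.

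We have $|\nu_l-MK_p|\le2d-2$, so all $\nu_l$ are positive. The other breakpoints of $\Phi_Q$ are at distance at least $Mp$ from $MK_p$. Hence (3) gives

$$\Psi_Q(x)=Ms_p+\sum_{l=1}^d(\nu_l-MK_p)w_l,\qquad w_l=\begin{cases}1/(p+Q)&\text{if }\nu_l>MK_p,\\1/p&\text{otherwise.}\end{cases} \tag{12}$$

*Step* 1. Let $M'=M\wedge d$. We choose $C_0$ so that $Mp\ge C_0$ implies

$$\frac{MK_p}{d+1}\ge d(K_{p+Q}-K_p)+2s_{p+Q}+4d+4.$$

This is possible because the left-hand side is at least $cMp^{d+1}$ and the right-hand side is at most $Cp^d$, with constants depending only on $d$.

Since $N-|I|\ge MK_p-2d$, a set of $N-|I|$ points can accommodate two disjoint configurations from Lemma 3. The first has degree $p$ and power $M-M'$, and is omitted if $M=M'$. The second has degree $p+Q$ and power $M'$. Any remaining points are placed near $e_1$. We obtain balls $B_i$ and integers $n_i$, with $\sum n_i=N-|I|$, such that

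$$\int_{\prod_iB_i^{n_i}}G_p(y)^{-(M-M')}G_{p+Q}(y)^{-M'}\,dy<\infty. \tag{13}$$

*Step* 2. Lemma 2 and a change of variables give

$$\mathrm EW^{N+\eta}\le C\int_{\mathcal U^I}|\det T_z|^{2(N-|I|)}\int_{\prod_iB_i^{n_i}}\det(\mathrm{Id}+\Sigma/\varepsilon)^{-M}\,dy\,dz, \tag{14}$$

where $\Sigma$ is the covariance matrix of $(f_1(T_zy_j))_j$ and $f_1$ is the first coordinate of $f$.

Write $T_zy=z_0+O\,\mathrm{diag}(\sqrt{\rho_l})\,O'y$, with $O,O'$ unitary, $\rho_1\ge\dots\ge\rho_d$, and $z_0=0$ if $Q=2$. The substitutions $\gamma\mapsto z_0+O\gamma$ act on the polynomials with exponents in $\mathcal E_L$ through a compact family of invertible matrices. Therefore, in the order of Hermitian matrices,

$$\Sigma\ge c\sum_{\alpha\in\mathcal E_L}\rho^\alpha v_\alpha v_\alpha^*,\qquad v_\alpha=((O'y_j)^\alpha)_j.$$

Let $p'\in\{p,p+Q\}$ and $L\ge p+Q$. The Gram determinant of $(v_\alpha)_{\alpha\in\mathcal E_{p'}}$ is at least $cG_{p'}(y)$, again by compactness of the unitary group. These vectors are bounded, so Fischer's inequality gives the same lower bound for every subfamily. Using the subfamily $\{\alpha:\rho^\alpha>\varepsilon\}$ in the Cauchy–Binet formula, we find

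$$\det(\mathrm{Id}+\Sigma/\varepsilon)\ge c\,G_{p'}(y)\prod_{\alpha\in\mathcal E_{p'}}(1\vee\rho^\alpha/\varepsilon).$$

In (14), apply this bound with $p'=p$ to $M-M'$ factors and with $p'=p+Q$ to the other $M'$. Then integrate in $y$ by (13).

Under Lebesgue measure on complex square matrices, the squared singular values have density proportional to $\prod_{l<l'}(\rho_l-\rho_{l'})^2$. This is at most $\prod_l\rho_l^{2(d-l)}$. Hence

$$\mathrm EW^{N+\eta}\le C\int_{[0,C]^d}\prod_l\rho_l^{\nu_l-1}\prod_{\alpha\in\mathcal E_{p+Q}}(\varepsilon/\rho^\alpha)^{t_\alpha}\,d\rho, \tag{15}$$

for any choice of $t_\alpha\in[0,M]$ when $|\alpha|\le p$ and $t_\alpha\in[0,M']$ when $|\alpha|=p+Q$.

*Step* 3. Start from $t_\alpha=M$ for $|\alpha|\le p$ and $t_\alpha=0$ for $|\alpha|=p+Q$. For each $l$, add $(\nu_l-MK_p)w_l$ to $t_{(p+Q)e_l}$ if this number is positive, and to $t_{pe_l}$ otherwise.

The constraints on $t_\alpha$ hold because $|\nu_l-MK_p|\le2d\le Mp$ and $p+Q\ge2$. By construction, $\sum_\alpha t_\alpha\alpha_l=\nu_l$ for every $l$. By (12),

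$$\sum_\alpha t_\alpha=\Psi_Q(x)+M\mathbb 1\{Q=1\},$$

where the last term comes from $\alpha=0$.

Multiplying all $t_\alpha$ by $1-\eta$ makes the integral (15) converge. Thus $\Lambda_Q(N+\eta)\ge(1-\eta)\sum_\alpha t_\alpha$. By concavity, $\Lambda_Q(N)\ge\Lambda_Q(N+\eta)N/(N+\eta)$. Letting $\eta\to0$ proves the claim in the window.

*Step* 4. The endpoints of the windows are integers, and $\Psi_Q$ is affine between consecutive windows. Since $\Lambda_Q$ is concave, the claim extends to these intervals. If $M<C_0$, this covers all large $N$.

If $M\ge C_0$, every window is covered. To the left of the first window we have $\Psi_Q(x)=dx$. There we interpolate with $\Lambda_2(0)=0$ or with $\Lambda_1(1)\ge M$. □

## 4. Effective dimension proofs.

Variables are real again, unless stated otherwise. By (1), the volume of $\{H\le\varepsilon^2\}$ is $\varepsilon^{D_1(k)+o(1)}$.

4.1. *Localization.* Fix a zero $\theta^0$ of $H$. To the $k$ variable units, adjoin the fixed units $(-a_i^\star,\gamma_i^\star)$. Group all units according to the value $\omega$ of their parameter $\gamma$ at $\theta^0$, which we call the center of the group. Under **K2**, first change the signs of some variable units so that no two distinct centers are opposite.

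Let $m^\omega_\alpha=\sum a_j(\gamma_j-\omega)^\alpha$, the sum being over the group with center $\omega$. Near $\theta^0$,

$$\varphi_\theta-\varphi^\star=\sum_\omega\sum_\alpha m_\alpha^\omega\,\partial^\alpha g_\omega/\alpha!. \tag{16}$$

A group is *true* if it contains a fixed unit. It is *null* if **K2** holds and its center is 0. Otherwise it is *free*. In (16) and in $\|m^\omega\|_L$, the index $\alpha$ ranges over $\mathcal E^2$ for a null group and over $\mathcal E^1$ for the other groups.

LEMMA 4. *For each $L$ and each center $\omega$, we have $\|m^\omega\|_L\le CH^{1/2}$ near $\theta^0$.*

PROOF. Work in the ring of analytic germs at $\theta^0$, with maximal ideal $\mathfrak n$. Let $J$ be the ideal generated by the coordinates of $\mathrm E[\psi(X_1)(\varphi_\theta-\varphi^\star)(X_1)]$, for $\psi\in L^2$. Every element of $J$ is $O(H^{1/2})$.

Fix $\omega$, $\alpha$ and $r>|\alpha|$. By linear independence, some $\psi$ has inner product 1 with $\partial^\alpha g_\omega/\alpha!$ and is orthogonal to all other derivatives of order less than $r$ in (16). So the coordinates of $m^\omega_\alpha$ belong to $J+\mathfrak n^r$. As $r$ is arbitrary, Krull's intersection theorem shows that they belong to $J$. □

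In particular, a true group contains at least one variable unit. The *surplus* $x$ of a group is its number of variable units, minus one if the group is true. The surpluses add up to $h$.

The *cost* of a group is the supremum of the $\lambda$ such that, for some $L$, the set $\{\|m^\omega\|_L\le\varepsilon\}$ has volume $O(\varepsilon^\lambda)$ in the variables of the group, near their value at $\theta^0$. Different groups involve disjoint variables. By Lemma 4 and compactness,

$$D_1(k)\ge\inf_{\theta^0}\ \sum_{\text{groups}}\text{cost}. \tag{17}$$

By (7), a null group costs at least $\Lambda_2(x)$ and a free group at least $\Lambda_1(x)$.

A true group has the same cost as the free group obtained by letting its fixed unit $(a_0,\gamma_0)$ vary. Indeed, translate every $\gamma_j$ by $\gamma_i^\star-\gamma_0$, and multiply every $a_j$ by the matrix

$$\mathrm{Id}-(a_i^\star+a_0)a_0^T/|a_0|^2.$$

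This returns the unit $(a_0,\gamma_0)$ to its fixed value. Locally, it changes $\|m^\omega\|_L$, and the volume in the other variables, by bounded factors only. So a true group costs at least $\Lambda_1(x+2)$.

For small groups we need one more estimate, proved in Appendix A.

LEMMA 5. (i) *A true group costs at least $M+d$, and at least $M+d+1/2$ if $x\ge1$.*

(ii) *Let $q\ge3$ be as in Theorem 3 and let $x\le2^{q-1}$. Then a null or free group costs at least $Mx$, and a true group at least $M+d+Mx$.*

4.2. *Lower bounds.* By (9), every group costs at least $U(x)/2$. The function $U$ is concave with $U(0)=0$, hence subadditive, and $U(1)\ge1$. Together with (17) and Lemma 5(i), this proves the lower bound in Theorem 1. Lemma 5(ii) gives the lower bound in Theorem 3.

For Theorem 2, let $E$ be the right-hand side of (5). It suffices to show that each group costs at least $xE/h$, plus $M+d$ if it is true.

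For a null group, concavity and Proposition 1 give $\Lambda_2(x)\ge x\Psi_2(h)/h\ge xE/h$.

For a free group, they give $\Lambda_1(x)\ge x[M+\Psi_1(h-1)]/h$. The slope of $\Psi_1$ is at most $d$, and it tends to zero at infinity for fixed $M$. So, when $M\vee h$ is large,

$$M+\Psi_1(h-1)\ge\Psi_1(h)\ge\Psi_2(h)\vee[\Psi_1(h+1)-d]\ge E.$$

For a true group, let $u(x)=\Psi_1(x+1)-d$. This function is concave and $u(h)\ge E$. Whenever Proposition 1 applies to $N=x+2$, the cost is at least $M+d+u(x)$. If $M$ is large enough, it applies to all $x$, and $u(0)=0$. Then $u(x)\ge xu(h)/h$, as required.

Finitely many values of $M$ remain; fix one of them. By concavity, $u(x)-xu'(x)$ is nondecreasing, where $u'$ is the right derivative. It is eventually positive, because $u(x)/x$ is eventually positive and tends to 0. So there is $x_0$ beyond which $u(x)/x$ decreases and Proposition 1 applies. This settles the case $x\ge x_0$. For $x<x_0$, Lemma 5(i) suffices once $h$ is so large that $x_0u(h)/h\le1/2$.

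4.3. *Upper bounds.* A true unit can be fitted within $\varepsilon$ on a set of volume $c\varepsilon^{M+d}$. Fitting all of them and taking $|a_j|\le\varepsilon$ for the other units gives $D_1(k)\le D(k^\star)+Mh$. This completes the proof of Theorem 3.

The other bounds use a cluster of $N$ units, which we first describe around 0. Fix an integer $0\le r\le d\wedge N$ and numbers $0<w\le w'\le1$. Put $w_l=w$ for $l\le r$ and $w_l=w'$ for $l>r$, and let $\mathbf w=(w_l)$. Consider

$$\gamma_j=(\varepsilon^wy_j',\ \varepsilon^wBy'_j+\varepsilon^{w'}y_j''),\qquad y_j=(y'_j,y''_j)\in\mathbb R^r\times\mathbb R^{d-r}.$$

Here $B$ ranges over the unit ball of $(d-r)\times r$ matrices. For $j\le r$, we require that $y_j''=0$ and that $y'_j$ be close to the $j$th basis vector. Subject to this, $y$ ranges over a fixed bounded open set $\mathcal O$.

The map $(B,y)\mapsto(\gamma_j)$ is injective. Its Jacobian is of order $\varepsilon$ to the power

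$$wr(N+d-r)+w'(N-r)(d-r)=\sum_l\nu_lw_l,\qquad\text{where }\nu_l=N+d+1-2l.$$

Impose on the weights the conditions

$$\Big|\sum_ja_jy_j^\alpha\Big|\le\varepsilon^{1-\langle\mathbf w,\alpha\rangle}\qquad\text{for all }\alpha\in\mathcal A^Q\text{ with }\langle\mathbf w,\alpha\rangle<1. \tag{18}$$

They imply $m_\alpha=O(\varepsilon)$ for every $\alpha\in\mathcal A^Q$. If $Q=2$ and **K2** holds, Taylor's formula gives $\sum a_jg_{\gamma_j}=O(\varepsilon)$. If $Q=1$, it gives $\sum a_jg_{\omega+\gamma_j}=(\sum a_j)g_\omega+O(\varepsilon)$ for any interior point $\omega$.

In any fixed small cube centered at 0, the solutions of (18) have volume at least $c\prod_\alpha\varepsilon^{M(1-\langle\mathbf w,\alpha\rangle)_+}$. To see this, restrict the linear forms in (18) to the cube of half the size, and partition their range into cells of the prescribed widths. Choose the cell with the largest preimage, and subtract from this preimage one of its points.

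The cluster thus has volume at least $c\varepsilon^T$, where

$$T=\sum_l\nu_lw_l+M\sum_{\alpha\in\mathcal A^Q}(1-\langle\mathbf w,\alpha\rangle)_+ .$$

With $r=0$, the infimum of $T$ is $\Phi_Q(N)$. Take $N=h$. Under **K2**, place the cluster at 0. Under **K1**, place it at $\gamma_1^\star$ and subtract $\sum a_j$ from the weight of the unit that fits $(a_1^\star,\gamma_1^\star)$. This completes the proof of Theorem 1.

When $M\vee N$ is large, we can achieve $T=\Psi_Q(N)$. If $\nu_1\le M$, take $r=0$ and $w'=1$. Otherwise, let $p$ be the largest admissible degree with $MK_p<\nu_1$. Then $Mp$ is large, so $N>MK_p-d\ge s_p+d+1$. All $\nu_l$ lie in $[MK_p-2d,MK_{p+Q}]$, and therefore (12) holds with $x=N$.

Take the $w_l$ defined in (12). We have $\langle\mathbf w,\alpha\rangle\le1$ for $|\alpha|\le p$ and $\langle\mathbf w,\alpha\rangle\ge1$ for $|\alpha|\ge p+Q$. Hence $T=\Psi_Q(N)$. With $Q=2$ and $N=h$, this proves $D_1(k)\le D(k^\star)+\Psi_2(h)$ under **K2**.

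Finally, let $k^\star\ge1$, under either assumption. Use the same construction with $Q=1$ and $N=h+1$ around $\gamma_1^\star$. Add to (18) the condition $|\sum a_j|\le\varepsilon$, which adds $M$ to the exponent. We shall translate these weights by a vector $a^0$ chosen so that the cluster fits the first true unit.

If $\nu_1\le M$, take $a^0=(0,\dots,0,a_1^\star)$. Otherwise, choose $\mathcal O$ to be a small neighborhood of a configuration with $y_N=0$ at which the matrix $(y_j^\alpha)_{j\le N,|\alpha|\le p}$ has full column rank. Such a configuration exists because $N-r\ge s_p+1$. For $y\in\mathcal O$, the system

$$\sum_ja_j^0=a_1^\star,\qquad\sum_ja^0_jy_j^\alpha=0\quad(1\le|\alpha|\le p)$$

then has a solution close to $(0,\dots,0,a_1^\star)$, which is interior to $A^N$.

In both cases, the translated cluster fits $a_1^\star g_{\gamma_1^\star}$ within $O(\varepsilon)$ on a set of volume at least $c\varepsilon^{M+\Psi_1(h+1)}$. Fitting the other $k^\star-1$ true units gives

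$$D_1(k)\le D(k^\star)+\Psi_1(h+1)-d.$$

This completes the proof of Theorem 2. □

4.4. *Proof of Theorem* 4. Write $\tanh^{(j)}=P_j\circ\tanh$, so that $P_0(t)=t$ and $P_{j+1}=(1-t^2)P_j'$. By Rolle's theorem and induction, all zeros of $P_j$ are simple and lie in $[-1,1]$. Units whose $\gamma_j$ are close to 0 contribute $\sum_\alpha\widetilde m_\alpha x^\alpha/\alpha!$ to the regression function, where

$$\widetilde m_\alpha=\sum_ja_jP_{|\alpha|}(t_j)\gamma_j^\alpha,\qquad t_j=\tanh b_j.$$

For the upper bound, use the cluster of Section 4.3 with $Q=1$, $N=h$, and the $b_j$ in a small interval. Insert the factors $P_{|\alpha|}(t_j)$ in (18) and include $\alpha=0$. The same count gives the exponent $M+\Psi_1(h)$.

For the lower bound, put all units with $\gamma_j=0$ at $\theta^0$ in one null group, with moments $\widetilde m_\alpha$. Group the other units by their value of $(b_j,\gamma_j)$, up to sign. By Appendix B, Lemma 4 and (17) remain valid.

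Let $E=M+\Psi_1(h-1)$, which is $O(h^{d/(d+1)})$. Apply (9) and Lemma 5(i) in dimension $d+1$. A free group costs at least $cx^{(d+1)/(d+2)}$, and a true group costs at least this amount plus $M+d+1$. For large $h$, this amount is at least $xE/h$ for all $x\le h$.

For a null group of size $x\geq1$, pass to complex variables, with each $t_j$ in the disc of radius 2. Identity (6) now leads to $\mathrm E(\int W_t\,dt)^x$, where $W_t$ is defined like $W$ with $\xi_\alpha$ replaced by $P_{|\alpha|}(t)\xi_\alpha$.

Let $\varrho(t)=\min_{j\le L}|P_j(t)|^2$. Monotonicity of the determinant in (6) gives $\mathrm EW_t^x\le C(\varepsilon/\varrho(t))^\lambda$ for $0\le\lambda<\Lambda_1(x)$. Since the zeros of each $P_j$ are simple, $\varrho^{-\lambda/x}$ is integrable when $\lambda<x$. Minkowski's inequality and **F1** show that the cost is at least $x\wedge\Lambda_1(x)$.

This is a concave function of $x$. By Proposition 1, its value at $h$ is at least $E$ for large $h$. The cost is thus at least $xE/h$, and (17) gives the lower bound. The gap between the two bounds follows from (3). □

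## 5. Order identification proofs.

PROOF OF COROLLARY 1. Let $k\ge k^\star$. The function $F_\theta=\varphi_\theta-\varphi^\star$ is uniformly bounded, and for every real $t$,

$$\mathrm ER_n(\theta)^t=\Big(\mathrm Ee^{t(t-1)|F_\theta(X_1)|^2/2}\Big)^n.$$

Hence $\mathrm ER_n(\theta)^{-t}\le e^{C_tnH(\theta)}$ for $t>0$, and $\mathrm ER_n(\theta)^{1/2}\le e^{-cnH(\theta)}$. Call an event negligible if its probability decays faster than every power of $n$.

By Jensen's inequality, the $\pi_k$-average of $R_n$ over $\{H\le1/n\}$ has bounded negative moments of all orders. So, for each $\eta>0$, the event $\{\mathbb B_n(k)\le n^{-D_1(k)/2-\eta}\}$ is negligible.

Next, $\log R_n$ is $n^2$-Lipschitz on $\Theta_k$ outside a negligible event. Take an $n^{-2}$-net of $\{H\ge\log^2n/n\}$, contained in that set and of polynomial size. Markov's inequality for $R_n^{1/2}$ and a union bound show that $R_n\le Ce^{-c\log^2n}$ on the whole set, outside a negligible event.

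Finally, the integral of $R_n$ over $\{H<\log^2n/n\}$ has expectation $n^{-D_1(k)/2+o(1)}$. The first claim follows by Markov's inequality. For the second, note that $\widehat k_n^{\rm G}=k$ implies $\mathbb B_n(k)\ge\mathbb B_n(k^\star)$. Use the lower bound at $k^\star$, where $D_1(k^\star)\le D(k^\star)$, and Markov's inequality at $k$. □

## APPENDIX A: PROOF OF LEMMA 5

All variables are real. Discarding some coordinates of the moments enlarges the sublevel sets, so it suffices to work with a subfamily.

For each output $i\le M$, choose a finite set $S_i$ of exponents, and keep the $i$th coordinate of $m_\alpha$ for $\alpha\in S_i$. Let $f=(f_1,\dots,f_M)$, where $f_i$ has exponents in $S_i$ and independent standard Gaussian coefficients.

Consider a true group, with its fixed unit released and its center translated to 0. Some coordinate of the true weight is nonzero, say the first. The $x+2$ weights sum to zero at $\theta^0$, so two of them, labeled 0 and 1, have nonzero first coordinates.

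Give these two units uniform laws on small neighborhoods where those coordinates stay away from 0. For the other $x$ units, take $a_j$ standard Gaussian and $\gamma_j$ uniform on $[-1,1]^d$, all independently.

Suppose that all exponents in the $S_i$ have degree at least 2. Keep also $m_0$ and the first coordinates of $m_{e_1},\dots,m_{e_d}$, and call the retained vector $\widehat m$. The Gaussian Fourier identity gives

$$\mathrm Ee^{-|\widehat m|^2/2\varepsilon^2}=\mathrm E\prod_{j=0}^{x+1}\psi_j,\qquad\psi_j=\mathrm E_{a_j,\gamma_j}e^{\mathrm i\langle a_j,F(\gamma_j)\rangle/\varepsilon},$$

where $F(\gamma)=f(\gamma)+b+(\langle v,\gamma\rangle,0,\dots,0)$ and $(b,v)$ is an independent standard Gaussian vector in $\mathbb R^{M+d}$.

For $j=0,1$, the vector $(a_j,a_{j1}\gamma_j)$ has a bounded density with compact support. As a function of $(b,v)/\varepsilon$, $\psi_j$ is the Fourier transform of this density multiplied by a function of modulus 1. By Plancherel's identity and the Cauchy–Schwarz inequality,

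$$\int|\psi_0\psi_1|\,db\,dv\le C\varepsilon^{M+d}.$$

For $j\ge2$, we have

$$0\le\psi_j\le W_*(f):=\sup_{b,v}\,2^{-d}\int_{[-1,1]^d}e^{-|F|^2/2\varepsilon^2}.$$

The local volume of $\{|\widehat m|\le\varepsilon\}$ is therefore at most $C\varepsilon^{M+d}\,\mathrm EW_*^x$.

For (i), take $S_1=\{2e_1\}$ and the other $S_i$ empty. Let $\xi$ be the only coefficient of $f$. Integrating the quadratic in the first variable gives $W_*\le1\wedge C(\varepsilon/|\xi|)^{1/2}$. Thus $\mathrm EW_*^x=O(\varepsilon^{1/2})$ for $x\ge1$.

For (ii), fix $\tau\in(0,1)$. We have $\int_{-1}^1|r+st|^{-\tau}dt\le C(|r|\vee|s|)^{-\tau}$. By induction, every polynomial $P$ of degree at most one in each of $q$ variables satisfies

$$\int_{[-1,1]^q}|P|^{-\tau}\le C\|P\|^{-\tau},$$

where $\|P\|$ is the norm of its coefficients.

Choose $M$ disjoint blocks of $q$ coordinates. Let $S_i$ consist of the exponents of the squarefree monomials of degree at least 2 in block $i$. Integrating over the first block and then over the others, we get

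$$W_*\le C\prod_{i=1}^M(\varepsilon/\|f_i\|)^\tau.$$

Since $|S_i|=2^q-q-1\ge2^{q-1}\ge x$, it follows that $\mathrm EW_*^x=O(\varepsilon^{Mx\tau})$. Letting $\tau\to1$ proves (ii) for true groups.

For a null or free group, repeat this argument without the units 0 and 1 and without $(b,v)$. Take for $S_i$ the exponents of the $2^{q-1}$ squarefree monomials of odd degree in block $i$. □

## APPENDIX B: LINEAR INDEPENDENCE

For the Gaussian kernel, $e^{|x|^2}\partial^\alpha g_\gamma(x)$ equals $e^{2\langle\gamma,x\rangle}$ times a polynomial whose leading term is proportional to $x^\alpha$. Distinct exponentials are linearly independent over the polynomials, which gives the property in **K1**.

For tanh we use poles, as in Fukumizu [10]. Let $\ell_i(x)=b_i+\langle\gamma_i,x\rangle$ be nonconstant and distinct up to sign. Suppose that a finite sum

$$P_0(x)+\sum_{i,j}P_{ij}(x)\tanh^{(j)}\ell_i(x),$$

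with polynomial coefficients, vanishes on a set of positive Lebesgue measure. It then vanishes as a meromorphic function on $\mathbb C^d$.

If some $P_{ij}$ is nonzero, choose such an $i$ with $|\gamma_i|$ maximal, and then the largest such $j$. For an odd integer $r$, consider the hyperplane $\{\ell_i=\mathrm i\pi r/2\}$. It can be polar for another $\ell_{i'}$ present in the sum only if $\ell_{i'}=t\ell_i$ with $0<|t|<1$ and $tr$ an integer. This is impossible when $r$ is a large prime.

The pole of order $j+1$ therefore forces $P_{ij}$ to vanish on infinitely many parallel hyperplanes, a contradiction. So all $P_{ij}$ vanish, and then $P_0=0$.

Now $\partial_b^j\partial_\gamma^\alpha\tanh(b+\langle\gamma,x\rangle)=x^\alpha\tanh^{(j+|\alpha|)}(b+\langle\gamma,x\rangle)$. These functions, for $\gamma\ne0$ and $(b,\gamma)$ taken up to sign, together with all monomials $x^\alpha$, thus form a linearly independent family. This is the property used for Theorem 4. Taking $b=0$, and recalling that $\tanh^{(j)}(0)\ne0$ for odd $j$, gives the property in **K2**. □

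## REFERENCES

[1] AOYAGI, M. (2013). Consideration on singularities in learning theory and the learning coefficient. *Entropy* **15** 3714–3733.

[2] AOYAGI, M. (2019). Learning coefficient of Vandermonde matrix-type singularities in model selection. *Entropy* **21** 561.

[3] AOYAGI, M. and WATANABE, S. (2005). Resolution of singularities and the generalization error with Bayesian estimation for layered neural network. *IEICE Trans.* **J88-D-II** 2112–2124.

[4] BASU, S., GUO, S., ZHANG, R. and ZORIN-KRANICH, P. (2021). A stationary set method for estimating oscillatory integrals. arXiv:2103.08844.

[5] CHAMBAZ, A. and ROUSSEAU, J. (2008). Bounds for Bayesian order identification with application to mixtures. *Ann. Statist.* **36** 938–962.

[6] CHRIST, M. (2011). Quasiextremals for a Radon-like transform. arXiv:1106.0722.

[7] DEMAILLY, J.-P. and KOLLÁR, J. (2001). Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds. *Ann. Sci. École Norm. Sup.* **34** 525–556.

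[8] DRAISMA, J. (2008). A tropical approach to secant dimensions. *J. Pure Appl. Algebra* **212** 349–363.

[9] DRTON, M. and PLUMMER, M. (2017). A Bayesian information criterion for singular models. *J. R. Stat. Soc. Ser. B* **79** 323–380.

[10] FUKUMIZU, K. (1996). A regularity condition of the information matrix of a multilayer perceptron network. *Neural Networks* **9** 871–879.

[11] GRAZIANI, G. (2026). Learning coefficients at exceptional singularities of fully connected polynomial neural networks. arXiv:2611.25863.

[12] GRESSMAN, P. T. (2019). On the Oberlin affine curvature condition. *Duke Math. J.* **168** 2075–2126.

[13] HIRONAKA, H. (1964). Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II. *Ann. of Math.* **79** 109–326.

[14] ROUSSEAU, J. and MENGERSEN, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. *J. R. Stat. Soc. Ser. B* **73** 689–710.

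[15] SERGEANT-PERTHUIS, G., TSIGARIDAS, E. and TSUKAHARA, J. (2026). Exact algebraic computation of learning coefficients for two-dimensional singular models. arXiv:2608.20183.

[16] WATANABE, S. (2001). Algebraic analysis for nonidentifiable learning machines. *Neural Comput.* **13** 899–933.

[17] WATANABE, S. (2009). *Algebraic Geometry and Statistical Learning Theory*. Cambridge Univ. Press.
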